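\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\QD}{\mathcal{Q}_D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Locally harmonic Maass forms]{Locally harmonic Maass forms with prescribed images}
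\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each non-square discriminant $D>0$, Bringmann, Kane, and Kohnen constructed a locally harmonic Maass form which jumps along the geodesics of discriminant $D$ and which both $\xi_{2-2k}$ and $\DD^{2k-1}$ send to a multiple of Zagier's cusp form $f_{k,D}$. We show that, with the same exceptional set, the two images may be any two cusp forms. The jumps are piecewise polynomials of degree at most $2k-2$. For $D\gg k^{4+\eps}$ they may be taken $2k-3$ times continuously differentiable, and this order of smoothness is best possible. For every cofinite Fuchsian group and every finite system of closed or cuspidal geodesics, we determine exactly which pairs of modular forms occur. We also obtain series expansions and an asymptotic dimension formula.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

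Let $k\geq 2$ be an integer, let $D>0$ be a discriminant, and write $\QD$ for the set of integral binary quadratic forms $Q=[a,b,c]$ with $b^2-4ac=D$. Zagier \cite{Z1} attached to these data the function
$$
f_{k,D}(\tau):=\frac{D^{k-\frac12}}{\binom{2k-2}{k-1}\pi}\sum_{Q\in\QD}Q(\tau,1)^{-k}\qquad(\tau=x+iy\in\Hh),
$$
which belongs to the space $S_{2k}$ of cusp forms for $\Gamma_1:=\SL_2(\Z)$. The same data define the geodesics $S_Q:=\{\tau\in\Hh: a|\tau|^2+bx+c=0\}$ and their union $E_D:=\bigcup_{Q\in\QD}S_Q$.

A \emph{locally harmonic Maass form} of weight $2-2k$ is a modular function of that weight which is harmonic off an exceptional set, such as $E_D$, and grows at most polynomially at the cusps (see Section \ref{sec:prelim}). Put $\xi_{2-2k}:=2iy^{2-2k}\overline{\frac{\partial}{\partial\overline\tau}}$ and $\DD:=\frac1{2\pi i}\frac{\partial}{\partial\tau}$. We say that such a form $\FF$ \emph{lifts} the pair $(f,g)$ if, off the exceptional set,
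\begin{equation}\label{eqn:lift}
\xi_{2-2k}(\FF)=f,\qquad \DD^{2k-1}(\FF)=-\frac{(2k-2)!}{(4\pi)^{2k-1}}\,g.
\end{equation}
For non-square $D$, the main theorem of Bringmann, Kane, and Kohnen \cite{BKK} provides a form $\FF_{1-k,D}$ with exceptional set $E_D$ such that $D^{k-\frac12}\FF_{1-k,D}$ lifts $(f_{k,D},f_{k,D})$. They prove the same for the series $\FF_{1-k,D,\cA}$ and $f_{k,D,\cA}$ in which $Q$ runs over a single $\Gamma_1$-class $\cA\subset\QD$.

Forms of this kind have also been constructed in weight zero \cite{Ho}, as theta lifts \cite{BKV,CF}, in higher level \cite{EGKR}, and for orthogonal groups \cite{Ki}. Each construction lifts the cusp form that is dual to the cycle carrying the singularity. The $f_{k,D,\cA}$ span $S_{2k}$ as $D$ varies \cite{Ka}, so every cusp form is reached if the exceptional set may grow with the weight. For a fixed non-square $D$, however, the number of classes $\cA$ does not depend on $k$. The closest result with a fixed exceptional set concerns the square discriminant $D=1$: L\"obrich and Schwagenscheidt \cite{LS2} lifted the cusp forms dual to the periods, which span $S_{2k}$. Our first result is that any one closed geodesic suffices for all pairs in all weights.

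\begin{theorem}\label{thm:main}
Let $k\geq2$, let $D>0$ be a non-square discriminant, and let $f,g\in S_{2k}$ be arbitrary. Then $(f,g)$ is lifted by a locally harmonic Maass form, in the sense of \cite{BKK}, with exceptional set $E_D$. One may even replace $E_D$ by $\bigcup_{Q\in\cA}S_Q$ for any single class $\cA\subset\QD$.
\end{theorem}

We next ask how closely these lifts can be made to resemble $\FF_{1-k,D}$. Let $\HH(E)$ be the space of locally harmonic Maass forms of weight $2-2k$ with exceptional set $E$ which lift a pair of cusp forms. For $\FF\in\HH(E)$ and an oriented geodesic $S\subset E$, the \emph{jump} $J_S$ is the limit of $\FF$ from the left of $S$ minus the limit from the right. It is a piecewise polynomial of degree at most $2k-2$, with breaks only where $S$ is crossed by other geodesics of $E$. Let $\HH^r(E)$ be the subspace on which all jumps are $r$ times continuously differentiable along their geodesics, and put $\HH^{-1}(E):=\HH(E)$.

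\begin{theorem}\label{thm:smooth}
Let $k\geq 2$ and let $D>0$ be a non-square discriminant.
\begin{enumerate}
\item If $0\leq 3r\leq 2k-4$, then every pair of cusp forms is lifted by an element of $\HH^r(E)$, both for $E=E_D$ and for $E=\bigcup_{Q\in\cA}S_Q$.
\item For each $\eps>0$ there is a constant $c_\eps$ such that, if $D\geq c_\eps k^{4+\eps}$, then every pair of cusp forms is lifted by an element of $\HH^{2k-3}(E_D)$.
\item The space $\HH^{2k-2}(E_D)$ is spanned by the functions $\FF_{1-k,D,\cA}$. If $D$ is an odd power of $5$, then none of its elements lifts a pair $(f,0)$ with $f\neq0$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\noindent
\begin{enumerate}
\item By part (3), the order $2k-3$ in part (2) is optimal whenever $S_{2k}\neq0$.
\item In part (2), $D$ must grow with $k$. For fundamental $D$, Theorem \ref{thm:dim} below shows that $D\log^2D\gg k$ is necessary. We do not determine the best exponent, which lies between $1$ and $4$, nor the best range of $r$ in part (1). The constant $c_\eps$ is ineffective.
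\end{enumerate}
\end{remarks}

Now let $\Gamma\subset\SL_2(\R)$ be any cofinite Fuchsian group containing $-I$, and allow $k=1$. A geodesic in $\Hh$ is called \emph{closed} if it is the axis of a hyperbolic element of $\Gamma$. A \emph{geodesic system} is a non-empty union $E$ of finitely many $\Gamma$-orbits of geodesics, each of which is closed or joins two cusps. Two geodesics \emph{cross} if they are distinct and meet in $\Hh$, and $E$ \emph{fills} if every closed geodesic crosses a geodesic of $E$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ and a holomorphic modular form $f\in M_{2k}(\Gamma)$, put
$$
Q_\gamma(X):=cX^2+(d-a)X-b,\qquad C_\gamma(f):=\int_{z_0}^{\gamma z_0}f(z)Q_\gamma(z)^{k-1}dz .
$$
This cycle integral does not depend on $z_0\in\Hh$.

\begin{theorem}\label{thm:criterion}
Let $k\geq1$, let $E$ be a geodesic system for $\Gamma$, and let $f,g\in M_{2k}(\Gamma)$. Then $(f,g)$ is lifted by a locally harmonic Maass form with exceptional set $E$ if and only if
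\begin{equation}\label{eqn:criterion}
C_\gamma(g)=\overline{C_\gamma(f)}
\end{equation}
for every hyperbolic $\gamma\in\Gamma$ whose axis crosses no geodesic of $E$, and for every parabolic $\gamma\in\Gamma$ whose fixed point is not an endpoint of a geodesic of $E$.
\end{theorem}

\begin{remark}
For harmonic weak Maass forms, which have no jumps, identities of the shape \eqref{eqn:criterion} go back to Bringmann, Guerzhoy, and Kane \cite{BGK}.
\end{remark}

\begin{corollary}\label{cor:fill}
Let $E$ be a geodesic system for $\Gamma$.
\begin{enumerate}
\item If $E$ fills, then for all $k\geq1$ every pair of cusp forms is lifted by an element of $\HH(E)$. If $\Gamma$ has finite index in $\Gamma_1$, this applies to $E_D$ for every discriminant $D>0$, square or not.
\item Let $k\geq 2$, and assume that $k$ is even or that $\Gamma/\{\pm I\}$ has no element of order two. If every pair of cusp forms of weight $2k$ is lifted by an element of $\HH(E)$, then $E$ fills.
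\end{enumerate}
\end{corollary}

Like $\FF_{1-k,D}$, the new forms are sums over the geodesics of the exceptional set. The jumps of a form satisfy three evident compatibility conditions, listed in Section \ref{sec:series}, and we call a family $J=(J_S)$ satisfying them \emph{admissible}. Write $J^c$ for the family obtained by conjugating the coefficients of the polynomial pieces, and put $\langle h,f\rangle:=\int_{\Gamma\backslash\Hh}h\overline fy^{2k-2}dx\,dy$.

\begin{theorem}\label{thm:series}
Let $k\geq2$ and let $E$ be a system of closed geodesics for $\Gamma$. Then every admissible family $J$ is the family of jumps of exactly one $\FF\in\HH(E)$. For $\tau\notin E$, this form is given by the absolutely convergent series
\begin{equation}\label{eqn:series}
\FF(\tau)=\frac1{2\pi i}\sum_{S\subset E}\int_S\left(\frac{\tau-\overline\tau}{z-\overline\tau}\right)^{2k-1}\frac{J_S(z)}{z-\tau}\,dz,
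\end{equation}
in which each geodesic is taken once, with either orientation. The pair $(f,g)$ lifted by $\FF$ is determined by
\begin{equation}\label{eqn:petersson}
\langle h,f\rangle=-\int_{\Gamma\backslash E}hJ\,dz,\qquad \langle h,g\rangle=-\int_{\Gamma\backslash E}hJ^c\,dz\qquad(h\in S_{2k}(\Gamma)).
\end{equation}
\end{theorem}

\begin{remarks}
\noindent
\begin{enumerate}
\item The jumps of $\FF_{1-k,D,\cA}$ are real multiples of $Q(X,1)^{k-1}$, so \eqref{eqn:petersson} explains why its two images agree. In this case \eqref{eqn:series} is the representation as a cycle integral of Petersson's kernel found by L\"obrich and Schwagenscheidt \cite{LS1}.
\item Admissible families are $1$-cycles with polynomial coefficients, as in the Eichler--Shimura homology of \cite{GM,KM}.
\end{enumerate}
\end{remarks}

Finally, we count the forms. Let $\chi_D:=\left(\frac D\cdot\right)$.

\begin{theorem}\label{thm:dim}
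There is an absolute constant $\delta>0$ such that, for $\Gamma=\Gamma_1$, all fundamental discriminants $D>1$, all $k\geq2$, and all $-1\leq r\leq 2k-3$,
$$
\dim\HH^r(E_D)=(2k-2-r)\left(\frac3{\pi^2}DL(1,\chi_D)^2+O\big(D^{1-\delta}\big)\right).
$$
The implied constant is absolute.
\end{theorem}

\begin{remark}
The lifts of $(0,0)$ are the modular local polynomials, for whose dimension Bringmann and Kane \cite{BK} gave an inequality and an algorithm. By Corollary \ref{cor:fill} this dimension is $\dim\HH(E_D)-2\dim S_{2k}$, so it obeys the formula above with $r=-1$.
\end{remark}

In Section \ref{sec:prelim} we translate \eqref{eqn:lift} into an equation for a period cocycle. We solve this equation in Section \ref{sec:criterion}, which gives Theorem \ref{thm:criterion}. Section \ref{sec:series} contains the proofs of Theorem \ref{thm:series} and Corollary \ref{cor:fill}. After studying the crossing points in Section \ref{sec:crossing}, we prove Theorems \ref{thm:main} and \ref{thm:smooth} in Section \ref{sec:smooth}. The idea is that a missing pair produces polynomials on the geodesics which match at all crossings, and that near the cusp there are too many crossings for this to happen. Theorem \ref{thm:dim} is proved in Section \ref{sec:dim}.

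\section{Locally harmonic Maass forms and Eichler integrals}\label{sec:prelim}

From now on $w:=2k-2$, and $|$ denotes the slash operator of weight $-w$. Let $E$ be a geodesic system for $\Gamma$. Every compact subset of $\Hh$ meets only finitely many of its geodesics. We call the connected components of $\Hh\setminus E$ \emph{chambers}. They are convex, and any two of them are separated by a geodesic of $E$. The stabilizer of a chamber $\CC$ is denoted by $\Gamma_\CC$.

All our constructions commute with $\SL_2(\R)$, so any given cusp may be moved to $i\infty$. Above a certain height, $E$ then consists of its vertical lines, if there are any, and these are finite in number modulo the translations in $\Gamma$.

A \emph{locally harmonic Maass form} of weight $2-2k$ for $\Gamma$ with exceptional set $E$ is a function $\FF:\Hh\to\C$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\FF|\gamma=\FF$ for all $\gamma\in\Gamma$.
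\item[(ii)] On $\Hh\setminus E$, it is real analytic and annihilated by $\Delta_{2-2k}=-\xi_{2k}\xi_{2-2k}$.
\item[(iii)] At each $\tau\in E$, it has a limit from every adjacent chamber, and $\FF(\tau)$ is the mean of these limits.
\item[(iv)] It grows at most polynomially at each cusp.
\end{enumerate}
Condition (iii) is the convention of \cite{BK}. The original definition in \cite{BKK} has in its place
\begin{equation}\label{eqn:vertical}
\FF(\tau)=\frac12\lim_{t\to0^+}\big(\FF(\tau+it)+\FF(\tau-it)\big)\qquad(\tau\in E).
\end{equation}
As noted in \cite{BK}, this imposes extra relations at the crossing points. Theorem \ref{thm:main} includes the assertion that these can be met.

Let $V$ be the space of complex polynomials in $X$ of degree at most $w$. It is an irreducible representation of $\SL_2(\C)$ under $|$. Set $\{X^i,X^j\}:=(-1)^i\binom wi^{-1}$ if $i+j=w$, and $\{X^i,X^j\}:=0$ otherwise. This defines a non-degenerate invariant symmetric bilinear form on $V$, with $\{P,(X-z)^w\}=P(z)$. For $v\in\Hh$, let $V_v^j\subset V$ consist of the multiples of $(X-v)^j$. Translating $v$ to $0$ shows that
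\begin{equation}\label{eqn:perp}
\big(V_v^{r+1}\big)^\perp=V_v^{w-r}.
\end{equation}
Each $\gamma$ fixes $Q_\gamma^{k-1}$. If $\gamma$ is hyperbolic or parabolic, its normal form shows that this vector spans the invariants, and so
\begin{equation}\label{eqn:inv}
V^\gamma=\C Q_\gamma^{k-1},\qquad V|(1-\gamma)=\big(Q_\gamma^{k-1}\big)^\perp .
\end{equation}

A \emph{cocycle} is a map $\phi:\Gamma\to V$ with $\phi(\gamma\gamma')=\phi(\gamma)|\gamma'+\phi(\gamma')$. It is a \emph{coboundary} if $\phi(\gamma)=P-P|\gamma$ for some $P\in V$, and it is \emph{parabolic} if it is a coboundary on the stabilizer of each cusp. For $f,g\in M_{2k}(\Gamma)$, the $V$-valued $1$-form
$$
\omega_{f,g}:=(2i)^{1-2k}\Big(g(z)(X-z)^w\,dz-\overline{f(z)}(X-\overline z)^w\,d\overline z\Big)
$$
is closed and $\Gamma$-equivariant. Fix $z_0\in\Hh$; for cusp forms, $z_0$ may also be a cusp. Define
$$
\Omega_{f,g}(\tau):=\int_{z_0}^\tau\omega_{f,g},\qquad I_{f,g}(\tau):=\Omega_{f,g}(\tau)\big|_{X=\tau},\qquad \phi_{f,g}(\gamma):=\int_{\gamma^{-1}z_0}^{z_0}\omega_{f,g}.
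$$
Thus $I_{f,g}$ is the sum of a holomorphic and a non-holomorphic Eichler integral. The map $\phi_{f,g}$ is a cocycle, which changes by a coboundary when $z_0$ is moved. We have
\begin{gather}
\Omega_{f,g}(\gamma\tau)|\gamma-\Omega_{f,g}(\tau)=\phi_{f,g}(\gamma),\qquad I_{f,g}|\gamma-I_{f,g}=\phi_{f,g}(\gamma),\label{eqn:transf}\\
\big\{\phi_{f,g}(\gamma),Q_\gamma^{k-1}\big\}=(2i)^{1-2k}\Big(C_\gamma(g)-\overline{C_\gamma(f)}\Big).\label{eqn:cycle}
\end{gather}
The Eichler--Shimura theorem \cite[Theorem 8.4]{Sh} states that $(f,g)\mapsto\phi_{f,g}$ is a bijection from pairs of cusp forms onto parabolic cocycles modulo coboundaries.

The following splitting is proved as for $\FF_{1-k,D}$ in \cite{BKK}. We also need its converse.

\begin{lemma}\label{lem:split}
Let $f,g\in M_{2k}(\Gamma)$. The lifts of $(f,g)$ with exceptional set $E$ are exactly the functions which satisfy \textup{(iii)} and equal $I_{f,g}+P_\CC$ on each chamber $\CC$, where the $P_\CC\in V$ satisfy
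\begin{equation}\label{eqn:PC}
\phi_{f,g}(\gamma)=P_\CC-P_{\gamma\CC}|\gamma\qquad\text{for all $\gamma\in\Gamma$ and all $\CC$}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives
\begin{equation}\label{eqn:dbar}
\frac{\partial I_{f,g}}{\partial\overline\tau}=\frac i2y^w\overline f,\qquad \frac{\partial^{w+1}I_{f,g}}{\partial\tau^{w+1}}=(2i)^{1-2k}w!\,g.
\end{equation}
Hence $I_{f,g}$ satisfies \eqref{eqn:lift} on $\Hh$, and in particular it is harmonic. A function satisfies \eqref{eqn:lift} on $\CC$ precisely if it differs from $I_{f,g}$ by a holomorphic function killed by $\DD^{w+1}$, that is, by some $P_\CC\in V$. By \eqref{eqn:transf}, modularity off $E$ is equivalent to \eqref{eqn:PC}, and (iii) extends it to $E$.

Condition (iv) is then automatic. Indeed, $I_{f,g}$ grows polynomially in a vertical strip, and the part of the strip above any fixed height meets finitely many chambers.
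\end{proof}

\section{The images of $\xi_{2-2k}$ and $\DD^{2k-1}$}\label{sec:criterion}

The next lemma is essentially due to Goldman and Millson \cite{GM}. We include a proof, since we need it for groups of infinite covolume.

\begin{lemma}\label{lem:GM}
A cocycle $\phi$ on a discrete subgroup $G\subset\SL_2(\R)$ is a coboundary if and only if $\{\phi(\gamma),Q_\gamma^{k-1}\}=0$ for all hyperbolic and parabolic $\gamma\in G$.
\end{lemma}

\begin{proof}
A coboundary satisfies the condition for every $\gamma$, since $\gamma$ fixes $Q_\gamma^{k-1}$. Assume conversely that the condition holds. Cocycles on finite groups are coboundaries, so it holds for elements of finite order too, and we may assume that $G$ is infinite.

If $G$ is elementary, it has a subgroup of finite index generated by one hyperbolic or parabolic element. By \eqref{eqn:inv}, $\phi$ is a coboundary on this subgroup, and hence on $G$ by averaging.

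Otherwise $G$ is Zariski dense in $\SL_2(\C)$. Let $H$ be the Zariski closure of the group of all $(\gamma,\phi(\gamma))$ in $\SL_2(\C)\ltimes V$. It is a proper subgroup, because the non-zero regular function $(\gamma,P)\mapsto\{P,Q_\gamma^{k-1}\}$ vanishes on it. It maps onto $\SL_2(\C)$, so $H\cap V$ is a proper invariant subspace of $V$, and is therefore zero. Thus $H$ is the graph of a regular cocycle on $\SL_2(\C)$. Averaging over the Zariski dense compact subgroup $\operatorname{SU}(2)$ shows that this cocycle is a coboundary.
\end{proof}

\begin{lemma}\label{lem:stab}
A hyperbolic $\gamma\in\Gamma$ stabilizes a chamber if and only if its axis crosses no geodesic of $E$. A parabolic $\gamma\in\Gamma$ stabilizes a chamber if and only if its fixed point is not an endpoint of a geodesic of $E$.
\end{lemma}

\begin{proof}
If the axis crosses $S\subset E$, then for every $\tau$ and all large $n$ the points $\gamma^n\tau$ and $\gamma^{-n}\tau$ lie on opposite sides of $S$. So no chamber is preserved. If the axis crosses no geodesic of $E$, then either it lies in a chamber, or it belongs to $E$ and borders exactly one chamber on each side. These chambers are preserved by $\gamma$.

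Now let $\gamma$ be a translation. If $E$ contains no vertical line, then $\gamma$ preserves the chamber containing all points of large height. If $E$ contains a vertical line, this line separates $\gamma^n\tau$ from $\gamma^{-n}\tau$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If \eqref{eqn:PC} is solvable, then $\phi_{f,g}$ is a coboundary on each $\Gamma_\CC$. Conversely, assume the latter. Pick one chamber $\CC$ in each orbit, and choose $P_\CC$ with $\phi_{f,g}(\gamma)=P_\CC-P_\CC|\gamma$ on $\Gamma_\CC$. By the cocycle relation, the polynomials
$$
P_{\gamma\CC}:=\big(P_\CC-\phi_{f,g}(\gamma)\big)\big|\gamma^{-1}\qquad(\gamma\in\Gamma)
$$
are well defined and solve \eqref{eqn:PC}.

By Lemma \ref{lem:split}, Lemma \ref{lem:GM}, and \eqref{eqn:cycle}, a lift therefore exists if and only if \eqref{eqn:criterion} holds for all hyperbolic and parabolic elements that stabilize a chamber. Lemma \ref{lem:stab} identifies these elements.
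\end{proof}

We record two facts for use with the modular group. The \emph{diameter} of a geodesic is its Euclidean diameter. It is infinite for a vertical line, and it equals $\sqrt D/|a|$ for $S_{[a,b,c]}$.

\begin{lemma}\label{lem:cross}
\noindent
\begin{enumerate}
\item If two geodesics $S,S'$ have diameter greater than $1$ and are not both vertical, then $S$ crosses $S'+n$ for some $n\in\Z$.
\item If $D$ is not a square, every class in $\QD$ contains a form with $|a|<\sqrt D/2$ and $|c|<\sqrt D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the diameter of $S$ is at least that of $S'$. Let the endpoints be $\alpha<\beta$ and $\alpha'<\beta'$, with $\alpha=-\infty$ if $S$ is vertical. Since $\beta'-\alpha'>1$, there is an $n$ with $\alpha'+n<\beta<\beta'+n$. Then $\alpha'+n>\beta-(\beta'-\alpha')\geq\alpha$, so the endpoints interlace.

(2) This is classical reduction. Take $|a|$ minimal in the class and $|b|\leq|a|\leq|c|$. Then $ac<0$ and $4a^2\leq D$, where equality is excluded. Now translate so that $\sqrt D-2|a|<b<\sqrt D$. This gives $4|ac|=(\sqrt D-b)(\sqrt D+b)<4|a|\sqrt D$.
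\end{proof}

\section{Jumps and series expansions}\label{sec:series}

In this section $k\geq2$ and $E$ is a system of closed geodesics, except in the proof of Corollary \ref{cor:fill}. Let $\Sigma$ be the set of points where geodesics of $E$ cross, and let $m(v)$ be the number of geodesics of $E$ through $v$.

Suppose that each oriented geodesic $S\subset E$ carries a function $J_S$ which is given by an element of $V$ on each arc of $S\setminus\Sigma$. For $v\in S\cap\Sigma$, let $R_{S,v}\in V$ be the polynomial just after $v$ minus the polynomial just before $v$. The family $J=(J_S)$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] reversing the orientation of $S$ changes the sign of $J_S$;
\item[(b)] $J_{\gamma S}|\gamma=J_S$ for all $\gamma\in\Gamma$;
\item[(c)] $\sum_{S\ni v}R_{S,v}=0$ for all $v\in\Sigma$.
\end{enumerate}
By (a), $R_{S,v}$ does not depend on the orientation, and the sum in (c) has $m(v)$ terms. The function $J_S$ is $r$ times continuously differentiable at $v$ if and only if $R_{S,v}\in V_v^{r+1}$.

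The jumps of any $\FF\in\HH(E)$ are admissible. Conditions (a) and (b) are clear. For (c), put $m=m(v)$ and let $P_j$, with $j$ modulo $2m$, be the polynomials $P_\CC$ of the sectors around $v$ in counterclockwise order. If $S$ separates the sectors $j$ and $j+1$, then
\begin{equation}\label{eqn:step}
R_{S,v}=(P_{j+1}+P_{j+1+m})-(P_j+P_{j+m}),
\end{equation}
and the sum over $j=1,\dots,m$ vanishes.

\begin{proof}[Proof of Theorem \ref{thm:series}]
\emph{Existence.} Let $J$ be admissible. Condition (c) says that the jumps met on a small circle around a point of $\Sigma$ add up to zero. As $\Hh$ is simply connected, there are polynomials $P_\CC\in V$ whose differences across the arcs of $E$ are given by $J$.

By (b), $\phi(\gamma):=P_\CC-P_{\gamma\CC}|\gamma$ is the same for adjacent chambers, and hence for all chambers. It follows that $\phi$ is a cocycle, and it is parabolic by Lemma \ref{lem:stab}. Adding one polynomial to all the $P_\CC$ changes $\phi$ by an arbitrary coboundary. By the Eichler--Shimura theorem we may thus arrange that $\phi=\phi_{f,g}$ for cusp forms $f,g$. Lemma \ref{lem:split} now supplies $\FF$.

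\emph{Uniqueness.} If $J=0$, then all $P_\CC$ equal one polynomial $P$. So $\phi_{f,g}$ is a coboundary, whence $f=g=0$ and $P\in V^\Gamma=0$.

\emph{Proof of \eqref{eqn:petersson}.} Move a cusp to $i\infty$ and take $z_0=i\infty$. Then $I_{f,g}$ is periodic and tends to zero. The polynomial of the chamber at the cusp is periodic, hence constant. Therefore $\FF$ is bounded at the cusps, and the invariant function $y^{1-k}|\FF|$ is bounded on $\Hh$.

For holomorphic $h$, \eqref{eqn:dbar} gives
\begin{equation}\label{eqn:stokes}
d(h\FF\,d\tau)=-h\overline fy^w\,dx\wedge dy\qquad\text{on }\Hh\setminus E.
\end{equation}
For $h\in S_{2k}(\Gamma)$, Stokes' theorem on $\Gamma\backslash(\Hh\setminus E)$ yields the first formula in \eqref{eqn:petersson}. Conjugating coefficients turns $\omega_{f,g}$ into $\omega_{g,f}$. By Lemma \ref{lem:split}, the conjugates of the $P_\CC$ thus define a lift of $(g,f)$ with jumps $J^c$. This gives the second formula.

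\emph{Proof of \eqref{eqn:series}.} Fix $\tau\notin E$ and put
$$
u:=\frac{z-\tau}{z-\overline\tau},\qquad K(z):=\left(\frac{\tau-\overline\tau}{z-\overline\tau}\right)^{2k-1}\frac1{z-\tau}=\frac{(\tau-\overline\tau)^{2k-1}}{(z-\overline\tau)^{2k}}\,u^{-1}.
$$
We have $f(z)=(z-\overline\tau)^{-2k}\sum_{n\geq0}a_nu^n$ and $1-|u|^2=4y\im(z)|z-\overline\tau|^{-2}$. The invariant measure is radial in $u$. Integrating first over $\arg u$, we see that $K(z)\overline{f(z)}\im(z)^w$ has integral zero over every hyperbolic annulus centered at $\tau$.

Let $B_\rho$ be the hyperbolic disc of radius $\rho$ about $\tau$. Apply \eqref{eqn:stokes} with $h=K$ to the pieces into which $E$ cuts such an annulus, and let the inner radius tend to zero. Since $K$ has residue $1$ at $\tau$, we get
$$
2\pi i\FF(\tau)=\sum_{S\subset E}\int_{S\cap B_\rho}KJ_S\,dz+\int_{\partial B_\rho}K\FF\,dz .
$$
On $\partial B_\rho$ we have $\im(z)^k|K(z)|\ll_\tau e^{-k\rho}$ for $\rho\geq1$, while $\im(z)^{1-k}|\FF|$ and $\im(z)^{1-k}|J_S|$ are uniformly bounded. The hyperbolic length of $\partial B_\rho$ is $O(e^\rho)$. So is that of $E\cap B_\rho$, because $\Gamma\backslash E$ is compact. As $k\geq2$, the last integral tends to zero and the series converges absolutely.
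\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fill}]
(1) For a cusp form $f$ and parabolic $\gamma$ we have $C_\gamma(f)=0$, so the first claim follows from Theorem \ref{thm:criterion}. Every geodesic has a $\Gamma_1$-translate that meets the standard fundamental domain, and this translate has diameter at least $\sqrt3$. Hence $E_D$ fills, by Lemma \ref{lem:cross} (1).

(2) Suppose that $E$ does not fill. By Lemma \ref{lem:stab}, some $\Gamma_\CC$ contains a hyperbolic element. The group $\Gamma_\CC$ is finitely generated, since $\Gamma_\CC\backslash\CC$ is a component of the complement of a finite graph in $\Gamma\backslash\Hh$. Its limit set is not the whole boundary, since $\CC$ lies in a half-plane.

If $\Gamma_\CC$ is elementary, let $S$ be its invariant axis. Otherwise let $S$ be a boundary geodesic of the convex hull of its limit set, which is closed by finite generation. In both cases $S\subset\overline\CC$ is the axis of a hyperbolic element $\gamma\in\Gamma_\CC$, and it crosses none of its $\Gamma_\CC$-translates. Its other translates lie in the closures of other chambers, so it does not cross them either.

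We show that $C_\gamma$ is non-zero on $S_{2k}(\Gamma)$, by an argument familiar from the theory of bending \cite{JM}. The system $E':=\Gamma S$ has no crossing points. The choice $J_S=Q_\gamma^{k-1}$ extends to an admissible family on $E'$. Indeed, an element reversing $S$ has order two modulo $\pm I$ and sends $Q_\gamma$ to $-Q_\gamma$, which is compatible with (a) and (b) for even $k$. Since $J=J^c$, the corresponding form $\FF\neq0$ lifts a pair $(f,f)$.

Every chamber of $E'$ has at least two boundary geodesics, because the endpoints of the translates of $S$ are dense. So it is stabilized by two hyperbolic elements with different axes, and by \eqref{eqn:inv} these have no common invariant in $V$. If $f$ were zero, \eqref{eqn:PC} would thus force $\FF=0$. Hence $f\neq0$, and \eqref{eqn:petersson} with $h=f$ gives $C_\gamma(f)\neq0$. By Theorem \ref{thm:criterion}, the pair $(f,0)$ has no lift with exceptional set $E$.
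\end{proof}

\section{Behavior at crossing points}\label{sec:crossing}

We keep the assumptions of Section \ref{sec:series}. We first compare the two conventions for the values on $E$.

\begin{lemma}\label{lem:vertical}
If $\Gamma=\Gamma_1$, then every $\FF\in\HH^0(E)$ satisfies \eqref{eqn:vertical}.
\end{lemma}

\begin{proof}
The geodesics of $E$ are semi-circles, so they have no vertical tangents in $\Hh$. Off $\Sigma$ the claim is therefore the same as (iii). If $v\in\Sigma$, then the points $v\pm it$ lie in opposite sectors for small $t>0$. Since $R_{S,v}(v)=0$, \eqref{eqn:step} shows that $P_j(v)+P_{j+m}(v)$ does not depend on $j$. So the mean over two opposite sectors equals the mean over all sectors.
\end{proof}

Next we determine which breaks occur. For $-1\leq r\leq w$, let $\RR^r$ be the space of all families $R_{S,v}\in V_v^{r+1}$, indexed by geodesics $S\subset E$ and points $v\in S\cap\Sigma$, which satisfy (c) and $R_{\gamma S,\gamma v}|\gamma=R_{S,v}$. It is finite-dimensional, and taking the breaks of the jumps gives a linear map $\HH^r(E)\to\RR^r$.

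\begin{lemma}\label{lem:breaks}
Assume that $\Gamma$ has no elliptic elements. Let $S$ run through representatives of the orbits of geodesics in $E$, with stabilizers $\pm\langle\gamma_S\rangle$. Then the kernel of $\HH^r(E)\to\RR^r$ has dimension equal to the number of these orbits. The image is the common kernel of the functionals
$$
\ell_S(R):=\sum_{v\in\langle\gamma_S\rangle\backslash(S\cap\Sigma)}\big\{R_{S,v},Q_{\gamma_S}^{k-1}\big\}.
$$
\end{lemma}

\begin{proof}
By Theorem \ref{thm:series}, a preimage of $R$ amounts to a $\gamma_S$-invariant piecewise polynomial with breaks $R_{S,v}$ on each representative $S$. Orient $S$ in the direction of $\gamma_S$ and fix $z\in S\setminus\Sigma$. Such a function is determined by its polynomial $P$ at $z$. It is invariant if and only if
$$
P|\gamma_S^{-1}-P=\sum_{v\text{ between $z$ and $\gamma_Sz$}}R_{S,v}.
$$
By \eqref{eqn:inv}, this is solvable exactly when $\ell_S(R)=0$, and $P$ is then unique up to a multiple of $Q_{\gamma_S}^{k-1}$.
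\end{proof}

\begin{remark}
For general $\Gamma$, one cannot require continuous jumps in Corollary \ref{cor:fill} (1). A compact hyperbolic surface of genus $p\geq3$ is filled by two simple closed geodesics with $2p-1$ intersection points \cite{AH}. For this system Lemma \ref{lem:breaks} gives $\dim\HH^0(E)\leq2+(2k-2)(2p-1)$. If $p\geq k+2$, this is less than $2\dim S_{2k}(\Gamma)=(2k-1)(2p-2)$. Thus Theorem \ref{thm:main} depends on more than the fact that $E_D$ fills.
\end{remark}

\section{Lifts with smooth jumps}\label{sec:smooth}

Throughout this section $\Gamma=\Gamma_1$, $k\geq2$, and $E$ is a system of closed geodesics. We write $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\sigma:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{proposition}\label{prop:dual}
Let $0\leq r<w$, and suppose that some pair of cusp forms has no lift in $\HH^r(E)$. Then one can assign a polynomial $U_S\in V$ to each geodesic $S\subset E$ so that
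\begin{enumerate}
\item[(A)] $U_{S+n}(X)=U_S(X-n)$ for all $n\in\Z$;
\item[(B)] $U_S-U_{S'}\in V_v^{w-r}$ whenever $S$ and $S'$ cross at $v$;
\item[(C)] the $U_S$, for $S$ of diameter greater than $1$, are not all equal to one constant.
\end{enumerate}
\end{proposition}

\begin{proof}
The pairs lifted by $\HH^r(E)$ form a proper subspace of $S_{2k}\times S_{2k}$, where scalars act by $\lambda(f,g)=(\overline\lambda f,\lambda g)$. So there are cusp forms $f_1,g_1$, not both zero, with $\langle g,f_1\rangle=\langle g_1,f\rangle$ for all these pairs. Let $\omega$, $\Omega$, and $\phi$ belong to $(f_1,g_1)$, with $z_0=i\infty$. Then $\phi(T)=0$, and $\phi$ is not a coboundary.

Regard a family $J$ as a locally constant $V$-valued function on $E\setminus\Sigma$. If $J$ comes from an element of $\HH^r(E)$ lifting $(f,g)$, then \eqref{eqn:petersson} gives
\begin{align*}
(2i)^{2k-1}\int_{\Gamma_1\backslash E}\{J,\omega\}&=\int_{\Gamma_1\backslash E}g_1J\,dz-\overline{\int_{\Gamma_1\backslash E}f_1J^c\,dz}\\
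&=\langle g,f_1\rangle-\langle g_1,f\rangle=0.
\end{align*}

To avoid elliptic points, we pass to the normal subgroup $\Gamma':=\Gamma(2)$. Let $J$ be admissible for $\Gamma'$ and $r$ times continuously differentiable. Its average over $\Gamma_1/\Gamma'$ has the same properties for $\Gamma_1$. Since $\omega$ is $\Gamma_1$-equivariant, it follows that
\begin{equation}\label{eqn:orth}
\int_{\Gamma'\backslash E}\{J,\omega\}=0.
\end{equation}

We now use the notation of Lemma \ref{lem:breaks} for $\Gamma'$. First apply \eqref{eqn:orth} to the family with $J_S=Q_{\gamma_S}^{k-1}$ that is supported on the orbit of $S$. This gives $\{\phi(\gamma_S),Q_{\gamma_S}^{k-1}\}=0$. By \eqref{eqn:inv}, there is a $U_S\in V$ with $\phi(\gamma_S)=U_S-U_S|\gamma_S$, and we are free to change it by a multiple of $Q_{\gamma_S}^{k-1}$. Extend this choice to all geodesics of $E$ by the rule
\begin{equation}\label{eqn:U}
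U_S=\phi(\gamma)+U_{\gamma S}|\gamma
\end{equation}
for $\gamma\in\Gamma'$.

By \eqref{eqn:transf}, the function $z\mapsto\{J_S,\Omega(z)+U_S\}$ descends to the circle $\langle\gamma_S\rangle\backslash S$. It is piecewise smooth, with differential $\{J_S,\omega\}$. The integral of this differential is minus the sum of the discontinuities. Hence \eqref{eqn:orth} says that the functional
$$
\Lambda(R):=\sum_{(S,v)\bmod\Gamma'}\{R_{S,v},\Omega(v)+U_S\}
$$
on $\RR^r$ vanishes on the breaks of every such $J$. By Lemma \ref{lem:breaks}, $\Lambda=\sum_S\lambda_S\ell_S$ for some constants $\lambda_S$. After replacing $U_S$ by $U_S-\lambda_SQ_{\gamma_S}^{k-1}$ on the representatives, we have $\Lambda=0$.

Let $S$ and $S'$ cross at $v$, and let $P\in V_v^{r+1}$. Take $R_{S,v}=P$ and $R_{S',v}=-P$, extend this over the $\Gamma'$-orbit of $v$, and set all other entries equal to zero. Then $0=\Lambda(R)=\{P,U_S-U_{S'}\}$. By \eqref{eqn:perp}, this proves (B).

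Finally, replace $U_S$ by the average of $\phi(\gamma)+U_{\gamma S}|\gamma$ over $\gamma\in\Gamma'\backslash\Gamma_1$. This preserves (B), because $V_{\gamma v}^j|\gamma=V_v^j$, and now \eqref{eqn:U} holds for all $\gamma\in\Gamma_1$. Taking $\gamma=T^n$ gives (A).

Suppose that $U_S$ equals the constant $\kappa$ whenever $S$ has diameter greater than $1$. By Lemma \ref{lem:cross} (2), there is an $S\subset E$ for which both $S$ and $\sigma S$ have diameter greater than $1$. Then \eqref{eqn:U} gives $\phi(\sigma)=\kappa-\kappa|\sigma$, and we also have $\phi(T)=0=\kappa-\kappa|T$. So $\phi$ is a coboundary. This contradiction proves (C).
\end{proof}

For maximal smoothness we need many geodesics of large diameter, with few of them through any one point. Let $\varrho(a)$ be the number of residues $b$ modulo $2a$ with $b^2\equiv D\pmod{4a}$. Then $N(M):=\sum_{1\leq a<M}\varrho(a)$ counts the geodesics of $E_D$ of diameter greater than $\sqrt D/M$, modulo integer translations.

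\begin{lemma}\label{lem:many}
Let $\eps>0$ and let $D>0$ be a non-square discriminant.
\begin{enumerate}
\item For $E=E_D$ we have $m(v)\ll_\eps D^\eps$, uniformly in $v$.
\item If $D$ is sufficiently large in terms of $\eps$ and $M\geq D^{\frac14+\eps}$, then $N(M)\geq MD^{-\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $m(v)\geq2$, the integral forms with $a|v|^2+b\re(v)+c=0$ make up a lattice of rank two, on which the discriminant is a positive definite integral quadratic form. The number of representations of $D$ by such a form is at most six times the number of divisors of $D$.

(2) We combine the bounds of Burgess and Siegel, as Vinogradov and Linnik \cite{VL} did. Write $D=\Delta q^2$ with $\Delta$ fundamental. By \cite[Proposition 3]{Z2},
$$
\sum_{a\geq1}\frac{\varrho(a)}{a^s}=\frac{\zeta(s)}{\zeta(2s)}L(s,\chi_\Delta)A(s),\qquad A(s):=\sum_{d\mid q}\frac{\mu(d)\chi_\Delta(d)}{d^s}\sum_{e\mid q/d}e^{1-2s}.
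$$
We have $|A(s)|\leq D^{o(1)}$ for $\re(s)\geq\frac12$. Each Euler factor of $A(1)$ is at least $1$, so $A(1)\geq1$.

Put $Y:=D^{\frac14+\frac\eps2}$. Burgess's bound \cite{Bu} provides $\eta=\eta(\eps)\in(0,\frac14)$ such that
$$
\sum_{n\leq t}\chi_\Delta(n)\ll_\eps t^{1-2\eta}\qquad(t\geq Y).
$$
(Splitting into classes modulo $8$ reduces this to a squarefree modulus.) Partial summation gives $L(s,\chi_\Delta)\ll_\eps|s|Y^\eta$ for $\re(s)\geq1-\eta$. We integrate the Dirichlet series against $6M^s/(s(s+1)(s+2)(s+3))$ and move the contour to $\re(s)=1-\eta$. This yields
$$
N(M)\geq\sum_{a<M}\varrho(a)\Big(1-\frac aM\Big)^3=\frac{L(1,\chi_\Delta)A(1)}{4\zeta(2)}M+O_\eps\Big(MD^{-\frac{\eps\eta}2+o(1)}\Big).
$$
Siegel's theorem gives $L(1,\chi_\Delta)\geq D^{-o(1)}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For parts (1) and (2), it suffices to show that properties (A) and (B) of Proposition \ref{prop:dual} contradict (C).

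(1) Put $W_v:=V_v^{w-r}$, a space of dimension $r+1$. We have $3(r+1)\leq\dim V$, so vanishing to order $r+1$ at three distinct points imposes independent conditions on $V$. By \eqref{eqn:perp}, the sum of the spaces $W_v$ over at most three distinct points is therefore direct.

By Lemma \ref{lem:cross} (2), $E$ contains a geodesic $S$ of diameter greater than $2$. The geodesics $S$, $S+1$, and $S+2$ cross pairwise, at three points with distinct real parts. Applying (B) to the identity
$$
(U_S-U_{S+1})+(U_{S+1}-U_{S+2})+(U_{S+2}-U_S)=0
$$
shows that each bracket vanishes. By (A), $U_S$ is then periodic, so all the $U_{S+n}$ equal one constant $\kappa$.

Let $S'\subset E$ be any geodesic of diameter greater than $1$, and put $P:=U_{S'}-\kappa$. By Lemma \ref{lem:cross} (1), $S'$ crosses some $S+n$ at a point $p$. It also crosses $S'+1$ at a point $v$. Hence
$$
P(X)\in W_p,\qquad P(X-1)\in W_{p+1},\qquad P(X)-P(X-1)\in W_v.
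$$
At least one of the points $p$ and $p+1$ differs from $v$. By directness the corresponding term is zero, so $P=0$. This contradicts (C).

(2) Here $r=w-1$, so (B) says that $U_S(v)=U_{S'}(v)$ at each crossing. Let $S\subset E_D$ have center $x_0$ and diameter $2\rho>w$, and put $P(z):=U_S(x_0+z)$. For $1\leq n\leq w$, the geodesics $S$ and $S+n$ cross at $x_0+z_n$, where
$$
z_n:=\frac n2+i\sqrt{\rho^2-\frac{n^2}4},\qquad z_n-n=-\overline{z_n}=-\frac{\rho^2}{z_n}.
$$
By (A) and (B), we have $P(z_n)=P(-\rho^2/z_n)$. The polynomial
$$
z^w\big(P(z)-P(-\rho^2/z)\big)
$$
has degree at most $2w$ and vanishes at the $2w+1$ distinct points $z_n$, $-\overline{z_n}$, and $i\rho$. It is therefore zero, which forces $P$ to be constant. By Lemma \ref{lem:cross} (1), this constant $\kappa$ is the same for all $S$ of diameter greater than $w$.

If $c_\eps$ is large enough, our hypothesis implies that $D$ is large and that $w\leq D^{\frac14-\eps'}$, where $\eps'>0$ depends only on $\eps$. Lemma \ref{lem:many} then gives
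$$
N\big(\sqrt D/w\big)\geq D^{\frac14}>w\max_vm(v).
$$
Let $S'\subset E_D$ have diameter greater than $1$. By Lemma \ref{lem:cross} (1), it crosses at least $N(\sqrt D/w)$ geodesics of $E_D$ of diameter greater than $w$. These crossings occur at more than $w$ distinct points, and $U_{S'}-\kappa$ vanishes at each of them. So $U_{S'}=\kappa$, contradicting (C).

(3) For $\FF\in\HH^w(E_D)$ all breaks vanish, so each $J_S$ is a single polynomial. Orient $S_Q$ so that $a|\tau|^2+bx+c>0$ on its left. By (a), (b), and \eqref{eqn:inv}, we have $J_{S_Q}=\lambda(Q)Q(X,1)^{k-1}$ for a class function $\lambda$ with $\lambda(-Q)=(-1)^k\lambda(Q)$.

The function $\FF_{1-k,D,\cA}$ of \cite{BKK} is a non-zero constant multiple of
$$
\sum_{Q\in\cA}\sgn\big(a|\tau|^2+bx+c\big)Q(\tau,1)^{k-1}\beta\left(\frac{Dy^2}{|Q(\tau,1)|^2};k-\frac12,\frac12\right),
$$
and the argument of the incomplete $\beta$-function equals $1$ on $S_Q$. Its jump along $S_Q$ is therefore a fixed non-zero multiple of
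$$
\big(\mathbf 1_\cA(Q)+(-1)^k\mathbf 1_\cA(-Q)\big)Q(X,1)^{k-1}.
$$
By the uniqueness in Theorem \ref{thm:series}, $\FF$ is a multiple of $\sum_\cA\lambda(\cA)\FF_{1-k,D,\cA}$.

The order of discriminant $5^{2n+1}$ has narrow class number one. This classical fact follows from the class number formula for orders: the first positive Fibonacci number divisible by $5^n$ has index $5^n$, so the unit index is $5^n$ and the fundamental unit has norm $-1$. If $D$ is an odd power of $5$, every class $\cA\subset\QD$ is consequently stable under $[a,b,c]\mapsto[a,-b,c]$, and so $f_{k,D,\cA}$ has real Fourier coefficients. By \cite{BKK}, the form $D^{k-\frac12}\sum_\cA\lambda(\cA)\FF_{1-k,D,\cA}$ lifts
$$
\Big(\sum_\cA\overline{\lambda(\cA)}f_{k,D,\cA},\ \sum_\cA\lambda(\cA)f_{k,D,\cA}\Big).
$$
The two entries have conjugate Fourier coefficients, so one vanishes only if the other does.
\end{proof}

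\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:smooth} (1) applies with $r=0$ for all $k\geq2$. By Lemma \ref{lem:vertical}, the resulting lift satisfies \eqref{eqn:vertical}.
\end{proof}

\section{The dimension of $\HH^r(E_D)$}\label{sec:dim}

Let $\Gamma=\Gamma_1$ and $E=E_D$, with $D>1$ fundamental. The bilinear form attached to the discriminant is $B(Q,Q'):=bb'-2ac'-2a'c$. For $Q,Q'\in\QD$, the geodesics $S_Q$ and $S_{Q'}$ cross if and only if $|B(Q,Q')|<D$. We use two known results.

The first is the theorem of Jung and Sardari on intersections of closed geodesics \cite[Theorem 1.8]{JS}, taken with both discriminants equal to $D$ and with all angles. It states that the number of ordered intersections on $\Gamma_1\backslash\Hh$ is
$$
\frac6{\pi^2}l^2\Big(1+O_\eps\big(D^{-\frac{25}{3072}+\eps}\big)\Big),
$$
where $l=\sqrt DL(1,\chi_D)$ is the length of $\Gamma_1\backslash E_D$. The two elliptic points contribute $O_\eps(D^\eps)$, by Lemma \ref{lem:many} (1). Therefore
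\begin{equation}\label{eqn:JS}
\sum_{v\in\Gamma_1\backslash\Sigma}\binom{m(v)}2=\frac3{\pi^2}DL(1,\chi_D)^2+O_\eps\big(D^{1-\frac{25}{3072}+\eps}\big).
\end{equation}

The second is the bound for representations of binary forms by ternary forms in \cite[Proposition 3.4]{ELMV}. For fundamental $D$ and $|n|<D$, it shows that there are $O_\eps(D^\eps)$ orbits under $\Gamma_1$ of pairs $Q,Q'\in\QD$ with $B(Q,Q')=n$.

The dimension is governed by the sum of $m(v)-1$, rather than of $\binom{m(v)}2$. We must therefore show that triple points are rare.

\begin{lemma}\label{lem:triple}
We have
$$
\sum_{\substack{v\in\Gamma_1\backslash\Sigma\\ m(v)\geq3}}\binom{m(v)}2\ll_\eps D^{\frac{10}{11}+\eps}.
$$
\end{lemma}

\begin{proof}
Suppose that $Q_1,Q_2,Q_3\in\QD$ give three distinct geodesics through one point, and put $n:=B(Q_1,Q_2)$. By the bound just quoted, it suffices to show that $n$ can take only $O_\eps(D^{\frac{10}{11}+\eps})$ values.

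The three forms lie in a plane, so $t_3Q_3=t_1Q_1+t_2Q_2$ with integers satisfying $\gcd(t_1,t_2,t_3)=1$, $t_3>0$, and $t_1t_2\neq0$. The lattice spanned by all three forms contains $\Z Q_1+\Z Q_2$ with index $t_3$. Comparing Gram determinants, and then taking discriminants, we obtain
\begin{equation}\label{eqn:triple}
t_3^2\mid D^2-n^2,\qquad Dt_3^2=D(t_1^2+t_2^2)+2nt_1t_2\geq(D-|n|)(t_1^2+t_2^2).
\end{equation}

Put $Y:=D^{\frac1{11}}$. Only $O(D/Y)$ values of $n$ have $D-|n|\leq D/Y$, and we discard them. If $t_3\leq Y^3$, then \eqref{eqn:triple} gives $t_1^2+t_2^2\leq Y^7$. There are $O(Y^{10})=O(D/Y)$ such triples, and each of them determines $n$.

Now let $t_3>Y^3$. Put $d:=\gcd(D-n,D+n)$, which divides $2D$, and let $s_\pm^2$ be the largest square dividing $D\pm n$. By \eqref{eqn:triple} we have $t_3\leq ds_+s_-$, so one of these three factors exceeds $Y$. Since $0<D\pm n<2D$, the number of such $n$ is at most
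$$
\sum_{\substack{d\mid 2D\\ d>Y}}\frac{2D}d+2\sum_{s>Y}\frac{2D}{s^2}\ll_\eps\frac{D^{1+\eps}}Y .
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Apply Lemma \ref{lem:breaks} to $\Gamma(2)$ and average over $\Gamma_1/\Gamma(2)$. This shows that, for $\Gamma_1$, the kernel and the cokernel of $\HH^r(E_D)\to\RR^r$ both have dimension at most the number of $\Gamma(2)$-orbits in $\QD$. That number is $O_\eps(D^{\frac12+\eps})$.

We have $\dim V_v^{r+1}=w-r\geq1$. Hence each non-elliptic orbit in $\Sigma$ contributes exactly $(w-r)(m(v)-1)$ to $\dim\RR^r$, and each elliptic orbit contributes at most this much. With Lemma \ref{lem:many} (1) we obtain
$$
\dim\HH^r(E_D)=(w-r)\bigg(\sum_{v\in\Gamma_1\backslash\Sigma}\big(m(v)-1\big)+O_\eps\big(D^{\frac12+\eps}\big)\bigg).
$$
Finally, $m-1=\binom m2$ for $m=2$, and $0\leq m-1\leq\binom m2$ for $m\geq3$. By \eqref{eqn:JS} and Lemma \ref{lem:triple}, the theorem follows with any $\delta<\frac{25}{3072}$.
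\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} T. Aougab and S. Huang, \emph{Minimally intersecting filling pairs on surfaces}, Algebr. Geom. Topol. \textbf{15} (2015), 903--932.

\bibitem{BGK} K. Bringmann, P. Guerzhoy, and B. Kane, \emph{Shintani lifts and fractional derivatives for harmonic weak Maass forms}, Adv. Math. \textbf{255} (2014), 641--671.

\bibitem{BK} K. Bringmann and B. Kane, \emph{Modular local polynomials}, Math. Res. Lett. \textbf{23} (2016); arXiv:1405.0589.

\bibitem{BKK} K. Bringmann, B. Kane, and W. Kohnen, \emph{Locally harmonic Maass forms and the kernel of the Shintani lift}, Int. Math. Res. Not. (2015); arXiv:1206.1100.

\bibitem{BKV} K. Bringmann, B. Kane, and M. Viazovska, \emph{Theta lifts and local Maass forms}, Math. Res. Lett. \textbf{20} (2013), 213--234.

\bibitem{Bu} D. Burgess, \emph{On character sums and $L$-series. II}, Proc. London Math. Soc. (3) \textbf{13} (1963), 524--536.

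\bibitem{CF} J. Crawford and J. Funke, \emph{The Shimura--Shintani correspondence via singular theta lifts and currents}, arXiv:2112.11379.

\bibitem{EGKR} S. Ehlen, P. Guerzhoy, B. Kane, and L. Rolen, \emph{Central $L$-values of elliptic curves and local polynomials}, Proc. London Math. Soc. (3) \textbf{120} (2020), 742--769.

\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, P. Michel, and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. \textbf{58} (2012), 249--313.

\bibitem{GM} W. Goldman and J. Millson, \emph{Eichler--Shimura homology and the finite generation of cusp forms by hyperbolic Poincar\'e series}, Duke Math. J. \textbf{53} (1986), 1081--1091.

\bibitem{Ho} M. H\"ovel, \emph{Automorphe Formen mit Singularit\"aten auf dem hyperbolischen Raum}, Ph.D. thesis, TU Darmstadt, 2012.

\bibitem{JM} D. Johnson and J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 48--106.

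\bibitem{JS} J. Jung and N. T. Sardari, \emph{Intersecting geodesics on the modular surface}, Algebra Number Theory \textbf{17} (2023); arXiv:2101.08768, whose numbering we follow.

\bibitem{Ka} S. Katok, \emph{Closed geodesics, periods and arithmetic of modular forms}, Invent. Math. \textbf{80} (1985), 469--480.

\bibitem{KM} S. Katok and J. Millson, \emph{Eichler--Shimura homology, intersection numbers and rational structures on spaces of modular forms}, Trans. Amer. Math. Soc. \textbf{300} (1987), 737--757.

\bibitem{Ki} P. Kiefer, \emph{Locally and polar harmonic Maass forms for orthogonal groups of signature $(2,n)$}, arXiv:2503.15123.

\bibitem{LS1} S. L\"obrich and M. Schwagenscheidt, \emph{Meromorphic modular forms with rational cycle integrals}, arXiv:1907.04024.

\bibitem{LS2} S. L\"obrich and M. Schwagenscheidt, \emph{Locally harmonic Maass forms and periods of meromorphic modular forms}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2006.10549.

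\bibitem{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem{VL} A. I. Vinogradov and Yu. V. Linnik, \emph{Hyperelliptic curves and the least prime quadratic residue}, Dokl. Akad. Nauk SSSR \textbf{168} (1966), 259--261.

\bibitem{Z1} D. Zagier, \emph{Modular forms associated to real quadratic fields}, Invent. Math. \textbf{30} (1975), 1--46.

\bibitem{Z2} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in Modular functions of one variable VI, Lecture Notes in Math. \textbf{627}, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
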